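\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Frob}{Frob}
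\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\title{The Hasse principle for cubic generalised Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a smooth plane cubic over a number field containing the cube roots of unity, and let $Y_C$ be the K3 surface obtained from $C\times C$ by dividing by an automorphism of order 3. Assuming Schinzel's hypothesis and the finiteness of Tate--Shafarevich groups of elliptic curves, we prove the Hasse principle for $Y_C$ whenever the Jacobian of $C$ has non-abelian 3-division field. Hence every such $C$ that is everywhere locally soluble has Galois cubic points. For a general Jacobian with rational 3-torsion, we reach this last conclusion without Schinzel's hypothesis. Over an arbitrary number field, the method gives points over pure cubic extensions.
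\end{abstract}

\section{Introduction}

The rational points of a smooth projective variety $X$ over a number field $k$ lie in its Brauer--Manin set $X(\A_k)^{\br}$. Skorobogatov \cite{Sko} has conjectured that a K3 surface has a rational point as soon as this set is non-empty. Most known cases come from Swinnerton-Dyer's descent method \cite{SD}. It applies to certain genus one pencils with rational 2-torsion \cite{CSS,Wit}, assuming Schinzel's hypothesis and the finiteness of Tate--Shafarevich groups. It also applies to certain Kummer surfaces \cite{SSD,HS}, where only the second assumption is needed. Colliot-Th\'el\`ene and Skorobogatov \cite{CS} have recently made some of these results unconditional over $\Q$, using the Selmer converse theorem announced in \cite{OAI}.

Van Luijk \cite{vL} attached a K3 surface $Y_C$ to any smooth plane cubic $C$. The surface $C\times C$ parametrises ordered collinear triples on $C$, and $Y_C$ is the minimal resolution of its quotient by cyclic permutations. A rational point of $Y_C$ gives a \emph{Galois cubic point} of $C$, that is, a point over a cyclic extension of degree 3. Van Luijk raised the problem of whether an everywhere locally soluble cubic can fail to have one. For diagonal cubics over $\Q$, Navone \cite{Nav} studied $\br(Y_C)$ and deduced that Skorobogatov's conjecture excludes this. He asked for an unconditional proof, or for a link with the Brauer--Manin obstruction on curves, which in genus one is governed by the finiteness of Tate--Shafarevich groups.

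The argument for Kummer surfaces does not carry over to $Y_C$. It rests on a parity property of the Tate--Shafarevich groups of quadratic twists, whereas a cubic twist of the square of an elliptic curve can have a Tate--Shafarevich group of order three times a square \cite{Ste}. We are not aware of any previous Hasse principle, conditional or not, for the general $Y_C$.

We prove one over every number field containing a primitive cube root of unity $\zeta$. Let $E$ be the Jacobian of $C$. Our two assumptions are the usual ones.
\begin{itemize}
\item[(H)] Schinzel's hypothesis: finitely many irreducible polynomials over $\mathbb Z$ with positive leading coefficients, whose product has no fixed prime divisor, are simultaneously prime infinitely often.
\item[(F)] The 3-primary part of $\Sha(E')$ is finite for every elliptic curve $E'/k$ with $E'[3]\cong E[3]$.
\end{itemize}

\begin{theorem}[Theorem \ref{generic}]\label{thmA}
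Let $C$ be a smooth plane cubic over a number field $k$ containing $\zeta$, such that $k(E[3])/k$ is non-abelian. Assume \textup{(H)} and \textup{(F)}. If $Y_C$ is everywhere locally soluble, then $Y_C(k)$ is Zariski dense in $Y_C$.
\end{theorem}

The condition on $E$ holds for all cubics outside a thin set, and there is no condition on the reduction of $C$. The consequence for cubic points has a version over every number field.

\begin{theorem}[Theorem \ref{generic}]\label{thmB}
Let $C$ be an everywhere locally soluble smooth plane cubic over a number field $k$, such that the Galois action on $E[3]\setminus\{0\}$ is transitive. Assume \textup{(H)} and \textup{(F)}. Then $C$ has points of degree 3 over infinitely many fields $k(\sqrt[3]{c})$ with $c\in k^\times$. In particular, if $\zeta\in k$, then $C$ has Galois cubic points.
\end{theorem}

When the 3-torsion is rational, a theorem of Kai \cite{Kai} replaces (H), and only the assumption on curves remains.

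\begin{theorem}[Theorem \ref{split}]\label{thmC}
Suppose that $\zeta\in k$. Let $E$ be the elliptic curve $x^3+y^3+z^3+6mxyz=0$, where $m\in k$ is such that the three elements $(1+2m\zeta^i)/\sqrt{-3}$ are independent modulo cubes in $k(\mu_9)$. Assume \textup{(F)}. Then every everywhere locally soluble plane cubic with Jacobian $E$ has a Galois cubic point.
\end{theorem}

These results are conditional, and they do not settle Navone's question for diagonal cubics over $\Q$. Remark \ref{overQ} explains what is missing.

The proofs use a pencil of plane cubics on $Y_C$. Its Jacobian has constant 3-torsion, and all the fibres come from one class in $\h^1(k,E[3])$. The Jacobian also has a section that generates the component group of every singular fibre. This allows a 3-descent along the lines of the 2-descent in \cite{CSS}, and we compare Selmer groups by reciprocity as in \cite{MR,HS}. The geometric ingredients are classical. The Hesse pencil and related K3 surfaces are discussed in \cite{AD}, the pencil was applied to elements of order 3 in $\Sha$ by Mazur \cite{Maz}, and the section is the translation attached to a trilinear form in \cite{ATV}.

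\subsection*{Outline of the paper}
Section 2 collects the results we quote. Section 3 constructs the pencil and describes its singular fibres. Section 4 finds fibres with the smallest possible Selmer group. The theorems are deduced in Section 5.

\subsection*{Notation}
\begin{itemize}
\item $k$ is a number field and $\Gamma_k=\Gal(\bar k/k)$. We put $\sqrt{-3}=\zeta-\zeta^2$.
\item A set $S$ of places is always finite and contains the archimedean ones. We write $\h^1(\oo_S,M)$ for the group of classes in $\h^1(k,M)$ unramified outside $S$.
\item If $\iota:\mu_3\to M$ is defined over a field $F$ and $u\in F^\times$, then $\iota(u)\in\h^1(F,M)$ is the image of the Kummer class of $u$.
\item Local invariants of Brauer classes killed by 3 are taken in $\F_3$.
\end{itemize}

\section{Preliminaries}

Let $J/k$ be an elliptic curve. We write $\delta:J(F)\to\h^1(F,J[3])$ for the Kummer map. The Weil pairing induces a symmetric pairing $\langle\ ,\ \rangle_v$ on $\h^1(k_v,J[3])$, for which $\delta J(k_v)$ is isotropic. If $v\nmid3$ is a place of good reduction, then $\delta J(k_v)$ is the group of unramified classes. Global classes satisfy
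\begin{equation}\label{rec}
\sum_v\langle c,c'\rangle_v=0 .
\end{equation}
The archimedean cohomology groups vanish, so archimedean places impose no conditions below.

\begin{lemma}[\cite{Cas}]\label{cassels}
If the 3-primary part of $\Sha(J)$ is finite, then $\Sha(J)[3]$ has even dimension over $\F_3$.
\end{lemma}

We use Harari's formal lemma in the following form.

\begin{lemma}[{\cite[Cor.~2.6.1]{Har}}]\label{formal}
Let $Z/k$ be smooth, projective and geometrically integral, with $Z(\A_k)^{\br}\neq\emptyset$. Let $V\subset Z$ be dense and open, let $B\subset\br(V)$ be finite and let $S_0$ be a set of places. Then there are $S\supset S_0$ and points $z_v\in V(k_v)$ for $v\in S$, such that $\sum_{v\in S}\inv_v\alpha(z_v)=0$ for all $\alpha\in B$.
\end{lemma}

\subsection{Prime values of binary forms}

Let $\DD\subset\A^1_k$ be a finite set of closed points. For $d\in\DD$, let $k_d=k(\theta_d)$ be the residue field, where $\theta_d$ is the value of the coordinate. For $x=(\lambda,\mu)$, put $N_d(x)=N_{k_d/k}(\lambda-\theta_d\mu)$.

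\begin{proposition}\label{primes}
Assume \textup{(H)}, or that all points of $\DD$ are rational. Let $S$ be a sufficiently large set of places, and let $\Omega_v\subset k_v^2$ be non-empty and open for each finite $v\in S$. Then there is $x\in\oo_S^2$ lying in every $\Omega_v$, such that the ideals $N_d(x)\oo_S$ are pairwise distinct non-zero primes.
\end{proposition}

\begin{proof}
For rational points this is Kai's extension \cite{Kai} to number fields of \cite[Prop.~1.2]{HSW}.

Assume (H). By strong approximation, choose a non-zero $\mu\in\oo_S$ such that each $\Omega_v$ contains a point $(\lambda_v,\mu)$ where no $N_d$ vanishes. The polynomials $N_d(\lambda,\mu)\in\oo_S[\lambda]$ are monic and irreducible. Suppose that $S$ contains the places above all primes up to $[k:\Q]\deg\DD$. By \cite[Lemma 4.1]{CSD}, there is $\lambda\in\oo_S$, close to each $\lambda_v$ and arbitrarily large at the archimedean places, such that each $N_d(\lambda,\mu)\oo_S$ is prime or trivial. The norms of these ideals are large by the product formula. So they are primes dividing neither $\mu$ nor the resultants of the $N_d$, and they are therefore distinct.
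\end{proof}

\section{A pencil of cubic curves on \texorpdfstring{$Y_C$}{Y C}}

From now on $C\subset\Proj^2_k$ is a smooth cubic whose Jacobian $E$ has $j(E)\neq0$. We put $M=E[3]$ and $K=k(M)$. The flexes of $C$ form an $M$-torsor $\Phi$, and we denote its class by $a\in\h^1(k,M)$.

\subsection{Construction of the pencil}

Let $U$ be a cubic form defining $C$. We use the same letter for the symmetric trilinear form with $U(p,p,p)=U(p)$. The Hessian $H(p)$ is the determinant of the bilinear form $U(p,\cdot,\cdot)$. Define $X=X_C\subset\Proj^1\times\Proj^2$ by
\[ \mu^2U(p)+\lambda^2H(p)=0 . \]
Its fibre over $t=\lambda/\mu$ is the cubic $X_t:U+t^2H=0$. In particular $X_0=C$. A linear change of coordinates, or a scaling of $U$, only rescales $t$.

We recall some facts from \cite{AD}. Over $\bar k$ we may take
\begin{equation}\label{hesse}
U=x^3+y^3+z^3+6mxyz,\qquad H=(1+2m^3)xyz-m^2(x^3+y^3+z^3),
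\end{equation}
where $1+8m^3\neq0$. The condition $j(E)\ne0$ means that $m(m^3-1)\neq0$. The pencil spanned by $U$ and $H$ has base locus $\Phi$ and four singular members, which are triangles. In \eqref{hesse}, any two of these can be taken to be $xyz=0$ and $x^3+y^3+z^3=3xyz$, in either order. The group $M$ acts on $\Proj^2$, preserves each member, and acts by translations on the smooth ones. It permutes the sides of each triangle transitively, and the kernels of these four actions are the four subgroups of order 3.

From \eqref{hesse} and the identity $2m^3-3\eta m^2+1=(m-\eta)^2(2m+\eta)$ for $\eta\in\mu_3$, we find that the singular fibres of $X$ lie over the eight points
\begin{equation}\label{theta}
\pm\theta_\infty=\pm\frac1m,\qquad \pm\theta_\eta=\pm\frac{\sqrt{-3}}{m-\eta}\quad(\eta\in\mu_3).
\end{equation}
Let $\DD\subset\A^1_k\setminus\{0\}$ be this locus and let $\UU=\Proj^1\setminus\DD$. At a vertex of a singular fibre the derivative $2tH$ does not vanish. Hence $X$ is smooth, and since it has bidegree $(2,3)$ it is a K3 surface.

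Let $J\to\UU$ be the Jacobian fibration. The action of $M$ identifies $J[3]$ with $M\times\UU$. Every fibre contains $\Phi$, so the class of the $J_t$-torsor $X_t$ is the image of $a$. Thus, for any field $F\supset k$ and $t\in\UU(F)$,
\begin{equation}\label{soluble}
X_t(F)\neq\emptyset\iff a\in\delta J_t(F).
\end{equation}

\begin{lemma}\label{section}
There is a section $P\in J(\UU)$ of infinite order, with $P_{-t}=-P_t$, that has the following property. For $t\in\UU\setminus\{\infty\}$ and $p\in X_t$, the point $q=p+P_t$ is the unique solution in $\Proj^2$ of
\begin{equation}\label{pq}
t\,U(p,q,\cdot)=\det(p,q,\cdot).
\end{equation}
\end{lemma}

\begin{proof}
For a symmetric bilinear form $Q$ in three variables, the form $Q-\det(p,\cdot,\cdot)$ has determinant $\det Q+Q(p,p)$. So \eqref{pq} is a linear system in $q$ with determinant $t(U(p)+t^2H(p))$. It has rank exactly 2 when $t\neq0$ and $p$ is a smooth point of $X_t$. It also has rank 2 when $t=0$, and then $q=p$. Hence $q=\tau_t(p)$ is a morphism on the smooth locus of $X$ over $\A^1$.

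Equation \eqref{pq} is preserved by $(t,p,q)\mapsto(-t,q,p)$. So on a smooth fibre $X_t=X_{-t}$, the map $\tau_t$ is an automorphism with inverse $\tau_{-t}$. If $t\neq0$, a fixed point would satisfy $U(p,p,\cdot)=0$, which is impossible because $C$ is smooth. Thus $\tau_t$ is the translation by a point $P_t$, and $P_t=0$ exactly when $t=0$. The resulting section extends over $\UU$. In characteristic zero a non-zero torsion section does not meet the zero section, so $P$ has infinite order.
\end{proof}

\begin{proposition}\label{comparison}
\begin{enumerate}
\item[\textup{(a)}] If $\zeta\in k$, then $X_C\cong Y_C$.
\item[\textup{(b)}] Suppose that $X_t(k)\neq\emptyset$ for infinitely many $t\in k$. Then $X(k)$ is Zariski dense, and $C$ has points of degree 3 over infinitely many fields $k(\sqrt[3]{c})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t\neq0$. Evaluating \eqref{pq} at $p$ and at $q$ gives $U(p,p,q)=U(p,q,q)=0$, so
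\begin{equation}\label{pure}
U(q+sp)=U(q)+s^3U(p).
\end{equation}

(a) Send $(t,p)$ to the line through $p$ and $q$. For general $(t,p)$ we have $U(p)U(q)\neq0$. Then $U$ restricts on this line to a separable binary cubic, whose Hessian vanishes at $p$ and $q$. So the line determines $\{p,q\}$, and its preimages are exactly $(t,p)$ and $(-t,q)$. Let $\Delta$ be the discriminant of $U$ on the generic line. The Hessian of that binary cubic has discriminant $-3\Delta$ up to squares. Therefore $k(X)=k(\check\Proj^2)(\sqrt{-3\Delta})$. On the other hand, $k(Y_C)=k(\check\Proj^2)(\sqrt{\Delta})$ by \cite[\S2]{vL}. Birational K3 surfaces are isomorphic.

(b) By the specialisation theorem \cite[III.11.4]{Sil2}, $P_t$ has infinite order for all but finitely many $t\in k$. So infinitely many fibres have infinitely many rational points, which gives density.

Fix a soluble fibre on which $P_t$ has infinite order. On it consider the function $g=-U(q)/U(p)$, with $p$ and $q$ normalised to have last coordinate 1. Modulo 3, the divisor of $g$ is the difference of the two disjoint reduced divisors $\tau_t^{-1}(\Phi)$ and $\Phi$. So each curve $cs^3=g$ has genus greater than 1. By Faltings' theorem, $g$ takes infinitely many values in $k^\times/k^{\times3}$ on $X_t(k)$. By \eqref{pure}, the point $q+\sqrt[3]{g}\,p$ lies on $C$.
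\end{proof}

\subsection{The singular fibres}

Each $\theta\in\DD(\bar k)$ carries a fibre of type $I_3$. The component group of the N\'eron model of $J$ at $\theta$ permutes the sides of $X_\theta$ simply transitively.

\begin{lemma}\label{component}
The section $P$ generates the component group at every $\theta\in\DD(\bar k)$.
\end{lemma}

\begin{proof}
Choose coordinates \eqref{hesse} in which $X_\theta$ is $xyz=0$. Since $P_{-t}=-P_t$, we may assume that $\theta=1/m$. The second coordinate of \eqref{pq} is then $p_2q_2+2mp_1q_3=0$. So $\tau_\theta$ takes the side $x=0$ to the side $y=0$.
\end{proof}

Define $\varphi_\theta:M\to\F_3$ by requiring that $T-\varphi_\theta(T)P$ meet the identity component at $\theta$. Let $\iota_\theta\in\Hom(\mu_3,M)$ be the residue at $\theta$ of $\delta P\in\h^1(\UU,M)$. Both maps are defined over $k(\theta)$, and
\[ \varphi_{-\theta}=-\varphi_\theta,\qquad \iota_{-\theta}=-\iota_\theta . \]
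We write $\varphi_d$ and $\iota_d$ when $\theta=\theta_d$.

The map $\theta\mapsto\varphi_\theta$ is a Galois equivariant bijection from $\DD(\bar k)$ to $\Hom(M,\F_3)\setminus\{0\}$. So $\DD$ splits over $K$. A finite group has equally many orbits on a finite vector space and on its dual. Hence $\DD$ is a single closed point if and only if $\Gamma_k$ is transitive on $M\setminus\{0\}$.

Fix a set of places $S_0$, containing those above 2 and 3, that is large enough for Proposition \ref{primes} and for the following. The schemes $M$, $\Phi$ and $\DD\subset\mathbb G_m$ extend to finite \'etale schemes over $\oo_{S_0}$. The surface $X$ extends to a smooth scheme over $\oo_{S_0}$, whose singular fibres over $\Proj^1$ are triangles lying over $\DD$. The actions of $M$ and $P$ extend too, and they permute the sides as above.

For $v\notin S_0$, we say that $t\in k_v$ \emph{meets $d$ transversally} if there is a $k$-embedding $k_d\to k_v$ with $v(t-\theta_d)=1$. This embedding is unique, and we use it to regard $\varphi_d$ and $\iota_d$ as defined over $k_v$.

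\begin{lemma}\label{tate}
\begin{enumerate}
\item[\textup{(a)}] The map $\iota_\theta$ is an isomorphism from $\mu_3$ onto $\ker\varphi_\theta$. For $T\in M$, the residue of $\delta T$ at $\theta$ is $\varphi_\theta(T)\iota_\theta$.
\item[\textup{(b)}] Let $F$ be the completion of $k(t)$ at $d$, or let $F=k_v$ and suppose that $t\in k_v$ meets $d$ transversally. Then
\[ \delta J_t(F)=\iota_d(F^\times)=\ker\bigl(\varphi_d:\h^1(F,M)\to\h^1(F,\F_3)\bigr). \]
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases of (b), the pullback of $X$ to the valuation ring of $F$ is regular, its special fibre is a triangle, and it has a section over an unramified extension. So $J_t$ has reduction of type $I_3$. The rational point $P_t$ generates the component group, so the reduction is split.

Thus $J_t$ is a Tate curve \cite[V.5.3]{Sil2}. The uniformisation $F^\times\to J_t(F)$ is surjective, and the component of the image of $u$ is given by the valuation of $u$ modulo 3. The uniformisation identifies $\mu_3$ with $\ker\varphi_d$. Its composite with $\delta$ is the map $F^\times\to\h^1(F,\mu_3)\to\h^1(F,M)$. Taking residues gives (a). The cohomology sequence of $0\to\mu_3\to M\to\F_3\to0$ gives (b).
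\end{proof}

By (a), the Weil pairing of $T$ with $\iota_d(\zeta)$ is $\zeta^{\pm\varphi_d(T)}$. So there is a sign $\varepsilon_d$, depending only on $d$, such that
\begin{equation}\label{cup}
c\cup\iota_d(u)=\varepsilon_d\,\varphi_d(c)\cup u
\end{equation}
over any field containing $k_d$. If this field is $k_v$ and $\varphi_d(c)$ is unramified, then
\begin{equation}\label{localpairing}
\langle c,\iota_d(u)\rangle_v=\varepsilon_d\,v(u)\,\varphi_d(c)(\Frob_v).
\end{equation}

\section{Selmer groups of the fibres}

\subsection{Classes on the generic fibre}

Introduce a symbol $e_d$ for each closed point $d\in\DD$, and put
\[ W=\h^1(k,M)\oplus\bigoplus_{d\in\DD}\F_3\,e_d . \]
Let $b=c+\sum n_de_d\in W$. If $F\supset k$ is a field and no $N_d$ vanishes at $x=(\lambda,\mu)\in F^2$, we set
\[ b(x)=c+\sum_d n_d\cores_{k_d\otimes F/F}\iota_d(\lambda-\theta_d\mu)\in\h^1(F,M). \]
We regard $n$ as a Galois invariant function $\theta\mapsto n_\theta$ on $\DD(\bar k)$, and define
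\[ \deg b=\sum_{\theta}n_\theta\iota_\theta\in\Hom(\mu_3,M),\qquad W^0=\ker(\deg). \]
Then $b(sx)=b(x)+(\deg b)(s)$ for $s\in F^\times$. A class in $\h^1(k(t),M)$ with no residues on $\A^1$ is constant, and the residue of $b(t,1)$ at $\infty$ is $-\deg b$. So $b\mapsto b(t,1)$ identifies $W^0$ with the group of classes in $\h^1(\UU,M)$ whose residue at each $d$ is a multiple of $\iota_d$.

For $b\in W^0$, the class $\varphi_\theta(b)\in\h^1(k(\theta)(t),\F_3)$ is unramified at $t=\theta$. Denote its value there by
\[ \chi_\theta(b)\in\h^1(k(\theta),\F_3), \]
and write $\chi_d$ when $\theta=\theta_d$. By Lemma \ref{tate}, the group $\delta J(k(t))$ lies in $W^0$ and is killed by every $\chi_d$. Put
\[ \NN=\{b\in W^0:\ \chi_d(b)\in\F_3\,\chi_d(a)\text{ for all }d\in\DD\}. \]
By analogy with \cite{CSS}, we say that $C$ satisfies \emph{Condition} (D) if
\[ \NN=\F_3\,a+\delta J(k(t)). \]
We call $b$ \emph{even} if $b=\sum n_de_d$ with $n_{-\theta}=n_\theta$ for all $\theta$.

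\begin{lemma}\label{even}
We have $\delta P=\sum_d e_d$. If $\h^1(K/k,M)=0$ and every even element of $\NN$ is a multiple of $\delta P$, then $C$ satisfies \textup{(D)}.
\end{lemma}

\begin{proof}
The involution $\sigma:(\lambda,\mu)\mapsto(-\lambda,\mu)$ acts on $W$. It fixes $\h^1(k,M)$ and sends $e_d$ to $-e_{-d}$. Its $(-1)$-eigenspace consists of the even elements. It contains $\delta P$, whose residues are the $\iota_d$. This gives the first claim.

We have $\chi_\theta(\sigma b)=-\chi_{-\theta}(b)$ and $\sigma a=a$, so $\sigma$ preserves $\NN$. It therefore remains to treat $b\in\NN$ with $\sigma b=b$. The function $n$ is then odd. The odd functions on $\DD(\bar k)$ form a space of dimension 4, which $\deg$ maps onto $\Hom(\mu_3,M)$. By Lemma \ref{tate}(a), applied over $K$, the kernel contains the functions $\theta\mapsto\varphi_\theta(T)$ for $T\in M$. By dimension it contains no others. So $n_\theta=\varphi_\theta(T)$ for a unique $T$, which must be rational. Subtracting $\delta T$, we may assume that $b\in\h^1(k,M)$.

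Now consider the linear maps $\varphi\mapsto\varphi(a)$ and $\varphi\mapsto\varphi(b)$ from $\Hom(M,\F_3)$ to $\h^1(K,\F_3)$. For every $\varphi$ we have $\varphi(b)\in\F_3\,\varphi(a)$. So the second map is the first followed by an endomorphism of its image that preserves every line. Such an endomorphism is a scalar $\nu$. Thus $b-\nu a$ vanishes over $K$, and it is zero because $\h^1(K/k,M)=0$.
\end{proof}

\begin{proposition}\label{Dgeneric}
If $\Gamma_k$ is transitive on $M\setminus\{0\}$, then $C$ satisfies \textup{(D)}.
\end{proposition}

\begin{proof}
The group $\Gal(K/k)\subset\mathrm{GL}_2(\F_3)$ has order divisible by 8, so it contains $-1$. Hence $\h^1(K/k,M)=0$. Since $\DD$ is a single closed point, Lemma \ref{even} applies.
\end{proof}

For smaller Galois images we use the positions of the singular fibres. Let $I=\{\infty\}\cup\mu_3$ index the points $\theta_i$ of \eqref{theta}, and write $\varphi_i$, $\chi_i$, $n_i$ accordingly. Put $u_\infty=\sqrt{-3}$ and $u_\eta=1+2m/\eta$. If $I=\{i,j,h,l\}$, then \eqref{theta} gives
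\begin{equation}\label{ratios}
r_{ij}:=\frac{\theta_i-\theta_j}{\theta_i+\theta_j}=\pm\Bigl(\frac{u_h}{u_l}\Bigr)^{\pm1}.
\end{equation}
In particular, $m\in K$. We use $\zeta$ to identify $\h^1(K,\F_3)$ with $K^\times/K^{\times3}$, and write $[u]$ for the class of $u$. For a field $F\supset K$, let
\[ A_i(F)=\{c\in\h^1(F,M):\ \varphi_j(c)\in\F_3[r_{ij}]\text{ for all }j\neq i\}. \]

\begin{proposition}\label{Dspecial}
\begin{enumerate}
\item[\textup{(a)}] If the three elements $u_\eta/u_\infty$ are independent modulo cubes in $F$, then $\dim A_i(F)\leq1$.
\item[\textup{(b)}] Suppose that they are independent in $K$ and that $\h^1(K/k,M)=0$. Then $C$ satisfies \textup{(D)}, unless $a$ restricts to a non-zero element of some $A_i(K)$. This excludes at most eight classes $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $c\in A_i(F)$ satisfy $\varphi_j(c)=0$. Then $\varphi_h(c)=\pm\varphi_l(c)$ lies in $\F_3[r_{ih}]\cap\F_3[r_{il}]=0$, so $c=0$. Hence $\varphi_j$ embeds $A_i(F)$ in a line.

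(b) Let $b\in\NN$ be even. The map $\varphi_i\circ\iota_{\theta_j}$ is zero if $i=j$ and an isomorphism otherwise. So over $K$ we have
\[ \chi_i(b)=\sum_{j\neq i}\pm n_j[r_{ij}]. \]
Two of the four values $n_i\in\F_3$ coincide. Subtracting a multiple of $\delta P$, we may assume that $n_h=n_l=0$.

Suppose that $n_i$ and $n_j$ are both non-zero. Then $\chi_i(b)$ and $\chi_j(b)$ equal $\pm[r_{ij}]$, and hence so do $\varphi_i(a)$ and $\varphi_j(a)$. Therefore $\varphi_h(a)$ lies in $\F_3[u_h/u_l]$, and so does $\chi_h(b)$. But $\chi_h(b)=\pm[u_j/u_l]\pm[u_i/u_l]$, which contradicts independence.

If only $n_i$ is non-zero, the same reasoning gives $\varphi_j(a)=\pm[r_{ij}]$ for all $j\neq i$. This is the excluded case. Otherwise $b=0$, and Lemma \ref{even} applies. The count follows from (a), because restriction to $K$ is injective on $\h^1(k,M)$.
\end{proof}

\subsection{Local data}

A \emph{local datum} consists of a set of places $S\supset S_0$ and, for each finite $v\in S$, a vector $x_v=(\lambda_v,\mu_v)\in k_v^2$ at which no $N_d$ vanishes. Put $t_v=\lambda_v/\mu_v\in\UU(k_v)$, and define the finite groups
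\begin{align*}
W_S&=\h^1(\oo_S,M)\oplus\bigoplus_d\F_3\,e_d,\\
\RR&=\{b\in W_S:\ b(x_v)\in\delta J_{t_v}(k_v)\text{ for all finite }v\in S\}.
\end{align*}
For $b\in W_S\cap W^0$, put
\[ \beta_d(b)=\sum_{v\in S\text{ finite}}\inv_v\cores_{k_d\otimes k_v/k_v}\bigl(\chi_d(b)\cup(\lambda_v-\theta_d\mu_v)\bigr). \]
The datum is \emph{admissible} if $a\in\RR$ and $\beta_d(a)=0$ for all $d$.

None of this changes when the $x_v$ are moved slightly. Indeed, cube classes are locally constant. The subgroup $\delta J_t(k_v)$ is locally constant too. Each of the finitely many elements of $\h^1(k_v,M)$ defines a smooth proper family of torsors over $\UU$, and the set of $t$ where the fibre has a $k_v$-point is open and closed.

Let $b\in W_S\cap W^0$. By purity, $\varphi_d(b)$ extends to a neighbourhood of the section $\theta_d$ in $\Proj^1$ over the $S$-integers of $k_d$. So $\chi_d(b)$ is unramified outside $S$. Moreover, if $v\notin S$ and $t=\lambda/\mu$ meets $d$ transversally at $v$, then
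\begin{equation}\label{specialise}
\varphi_d(b(x))=\chi_d(b)\quad\text{in }\h^1(k_v,\F_3).
\end{equation}

This formula is not available for classes of non-zero degree, so we remove them first.

\begin{lemma}\label{degree}
If there is an admissible datum, then there is one with $\RR\subset W^0$.
\end{lemma}

\begin{proof}
Fix $\theta\in\DD(\bar k)$. Choose a place $w\notin S$ that splits completely in a large finite Galois extension of $k$ containing $K$, and choose a prime $\pp$ of $K$ above it. This embeds $K$ in $k_w$. If the extension is large enough, then:
\begin{itemize}
\item every class in $\h^1(\oo_S,M)$ vanishes at $w$;
\item the differences of distinct points of $\DD(\bar k)$ are cubes in $k_w$;
\item $\pp$ has a generator $\pi$ that is a cube at all places above $S$.
\end{itemize}
The last property is obtained by including a suitable ray class field of $K$.

Let $c_w=\cores_{K/k}\iota_\theta(\pi)$. This class is trivial at $S$ and unramified away from $w$. At $w$ it is the sum of $\iota_\theta(\pi)$ and an unramified class. By \eqref{rec} and \eqref{localpairing},
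\[ 0=\langle c_w,c_w\rangle_w=\pm2\,\varphi_\theta(c_w)(\Frob_w). \]
So $\varphi_\theta(c_w)$ vanishes at $w$.

Add $w$ to the datum, with $x_w=s\cdot(\theta+\pi,1)$ for a unit $s\in k_w$ that is not a cube. The new datum is admissible, because $a$ vanishes at $w$. Let $b$ belong to the new group $\RR$. By Lemma \ref{tate}, the residue at $w$ of its component in $\h^1(k,M)$ is a multiple of $\iota_\theta$. So $b=b_0+\nu c_w$ with $b_0\in W_S$, and $b_0$ lies in the old group $\RR$. The local condition at $w$ reads
\[ 0=\varphi_\theta(b(x_w))=\varphi_\theta(b_0(x_w))=(\varphi_\theta\circ\deg b_0)(s). \]
Thus the new image $\deg(\RR)$ is contained in the old one and is killed by $\varphi_\theta$. Doing this for two independent forms $\varphi_\theta$ proves the lemma.
\end{proof}

\subsection{The descent}

\begin{proposition}\label{descent}
Assume \textup{(H)}, or that $K=k$. Suppose that an admissible datum exists. Then there are infinitely many $t\in k\cap\UU(k)$ such that
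\[ a\in\Sel_3(J_t)\subset\{b(t,1):b\in\NN\}. \]
\end{proposition}

\begin{proof}
Take a datum as in Lemma \ref{degree}, and let $\RR_0\subset\RR$ be the common kernel of the $\beta_d$. It contains $a$.

\emph{Auxiliary primes.} Consider the linear forms $b\mapsto\chi_d(b)(g)$ on $\RR_0$, where $d\in\DD$ and $g\in\Gamma_{k_d}$ satisfies $\chi_d(a)(g)=0$. Their common kernel is $\RR_0\cap\NN$. Choose among them a basis $f_1,\dots,f_r$ of their span. By Chebotarev's theorem we can write
\[ f_i(b)=\chi_{d_i}(b)(\Frob_{\pp_i}), \]
where $\pp_i$ is a prime of $k_{d_i}$ of degree one, and the places $w_i$ of $k$ below the $\pp_i$ are distinct and outside $S$. The same formula defines $f_i$ on all of $\RR$. Choose $b_1,\dots,b_r\in\RR_0$ dual to the $f_i$.

\emph{Choice of the fibre.} Choose $x_{w_i}=(t_{w_i},1)$ such that $t_{w_i}$ meets $d_i$ transversally at $\pp_i$. Apply Proposition \ref{primes} to $S'=S\cup\{w_1,\dots,w_r\}$. We get $x=(\lambda,\mu)\in\oo_{S'}^2$, close to $x_v$ for all finite $v\in S'$, such that the $N_d(x)$ generate distinct primes $v_d$ of $\oo_{S'}$. By shrinking the open sets, we can make $t=\lambda/\mu$ avoid any given finite set.

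The form $\prod_dN_d$ has degree 8 and is monic in $\lambda$. Its value has valuation 1 at $v_d$, so $\mu$ is a unit there. Hence $t$ meets $d$ transversally at $v_d$, through a prime $\qq_d$ of $k_d$. Outside $S$, the element $\lambda-\theta_d\mu$ has valuation 1 at $\qq_d$ and at the $\pp_i$ with $d_i=d$, and is a unit elsewhere. The reciprocity law over $k_d$ therefore gives, for $b\in\RR$,
\begin{equation}\label{sum}
\beta_d(b)+\sum_{i:\,d_i=d}f_i(b)+\chi_d(b)(\Frob_{\qq_d})=0 .
\end{equation}

Let $b\in\RR$. The class $b(x)$ satisfies the Selmer conditions for $J_t$ at $S$. It also satisfies them outside $S'$ and the $v_d$, where it is unramified and $J_t$ has good reduction. By Lemma \ref{tate} and \eqref{specialise}, the condition at $w_i$ is $f_i(b)=0$, and the condition at $v_d$ is $\chi_d(b)(\Frob_{\qq_d})=0$. In view of \eqref{sum},
\begin{equation}\label{criterion}
b(x)\in\Sel_3(J_t)\iff b\in\RR_0\cap\NN .
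\end{equation}
In particular $a\in\Sel_3(J_t)$.

\emph{Every Selmer class comes from $\RR$.} Let $c\in\Sel_3(J_t)$. By Lemma \ref{tate}, its residue at $v_d$ is $n_d\iota_d$ and its residue at $w_i$ is $n_i'\iota_{d_i}$, for some $n_d,n_i'\in\F_3$. By \eqref{sum}, the class $b_i(x)$ satisfies all the Selmer conditions except those at $w_i$ and $v_{d_i}$. At these two places $\varphi_{d_i}(b_i(x))$ is unramified, with Frobenius values $1$ and $-1$ respectively. So \eqref{rec} and \eqref{localpairing} give
\[ 0=\sum_v\langle b_i(x),c\rangle_v=\varepsilon_{d_i}(n'_i-n_{d_i}). \]
It follows that $c-\sum_dn_de_d(x)$ is unramified outside $S$. Thus $c=b(x)$ for some $b\in W_S$, and the Selmer conditions at $S$ say that $b\in\RR$. By \eqref{criterion} we have $b\in\NN$. Since $b$ has degree zero, $c=b(t,1)$.
\end{proof}

\section{On the Hasse principle}

\begin{theorem}\label{main}
Let $C/k$ be a smooth plane cubic with $j(E)\neq0$ that satisfies \textup{(D)}. Assume \textup{(F)}, and assume also \textup{(H)} unless $K=k$. Suppose that one of the following holds:
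\begin{enumerate}
\item[\textup{(i)}] $X_C(\A_k)^{\br}\neq\emptyset$;
\item[\textup{(ii)}] $C$ is everywhere locally soluble;
\item[\textup{(iii)}] $X_C$ is everywhere locally soluble and $\DD$ is a single closed point.
\end{enumerate}
Then $X_C(k)$ is Zariski dense, and $C$ has points of degree 3 over infinitely many fields $k(\sqrt[3]{c})$.
\end{theorem}

\begin{proof}
We first find an admissible datum. By \eqref{soluble}, the condition $a\in\RR$ says that each $X_{t_v}$ has a $k_v$-point.

(i) Let $V$ be the variety of pairs $(x,p)$ with $x=(\lambda,\mu)\in\A^2$, $\prod_dN_d(x)\neq0$ and $p\in X_{\lambda/\mu}$. It is open in the projective completion $Z$ of a line bundle over $X$. The map $Z\to X$ has a section, so $Z(\A_k)^{\br}\neq\emptyset$. Apply Lemma \ref{formal} to the classes $\cores_{k_d/k}(\chi_d(a)\cup(\lambda-\theta_d\mu))\in\br(V)$.

(ii) Take $S=S_0$ and $x_v=(0,1)$, so that $X_{t_v}=C$. The $\theta_d$ are $S$-units, so $\beta_d(a)=0$ by reciprocity.

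(iii) Take $S=S_0$. Since $X$ is smooth, $X(k_v)$ is Zariski dense, and we may choose $x_v$ with $X_{t_v}$ smooth and soluble. Here $e_d=\delta P$ by Lemma \ref{even}. By \eqref{cup} and the projection formula,
\[ \beta_d(a)=\pm\sum_{v\in S\text{ finite}}\langle a,\delta P_{t_v}\rangle_v . \]
Each term is zero, because both classes lie in $\delta J_{t_v}(k_v)$.

Now let $t$ be one of the infinitely many values given by Proposition \ref{descent}. By (D), the group $\Sel_3(J_t)$ is spanned by $a$ and by classes of rational points. So $\Sha(J_t)[3]$ is generated by the class of $X_t$. By (F) and Lemma \ref{cassels} this group is zero, so $X_t(k)\neq\emptyset$. We conclude by Proposition \ref{comparison}(b).
\end{proof}

\begin{theorem}\label{generic}
Let $C/k$ be a smooth plane cubic such that $\Gamma_k$ is transitive on $E[3]\setminus\{0\}$. Assume \textup{(H)} and \textup{(F)}. If $X_C$ is everywhere locally soluble, then the conclusions of Theorem \ref{main} hold. In particular, Theorems \ref{thmA} and \ref{thmB} are true.
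\end{theorem}

\begin{proof}
A curve with $j$-invariant 0 has a rational subgroup of order 3, so $j(E)\neq0$. Apply Proposition \ref{Dgeneric} and Theorem \ref{main}(iii). Theorem \ref{thmB} follows because $C\subset X_C$.

If $\zeta\in k$, then $\Gal(K/k)\subset\mathrm{SL}_2(\F_3)$. The non-abelian subgroups of $\mathrm{SL}_2(\F_3)$ are the whole group and the quaternion group, and both are transitive on non-zero vectors. Theorem \ref{thmA} now follows from Proposition \ref{comparison}(a).
\end{proof}

\begin{theorem}\label{split}
Let $k$ and $E$ be as in Theorem \ref{thmC}, and assume \textup{(F)}. Let $C$ be a plane cubic with Jacobian $E$.
\begin{enumerate}
\item[\textup{(a)}] Unless $a$ is one of at most eight classes in $\h^1(k,E[3])$, the set $Y_C(k)$ is Zariski dense whenever $Y_C(\A_k)^{\br}\neq\emptyset$.
\item[\textup{(b)}] If $C$ is everywhere locally soluble, then it has a Galois cubic point.
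\end{enumerate}
\end{theorem}

\begin{proof}
We have $K=k$. The independence hypothesis forces $j(E)\neq0$. Indeed, the three elements coincide if $m=0$, and one of them equals $\pm1$ if $m^3=1$. Choosing a flex identifies $C$ with $E$ as a plane curve over $\bar k$, compatibly with the action of $M$. So we may use the given $m$ in \eqref{hesse}.

Part (a) now follows from Proposition \ref{Dspecial}, Theorem \ref{main}(i) and Proposition \ref{comparison}(a). Part (b) follows from Theorem \ref{main}(ii), unless $a\in A_i(k)$ for some $i$. In that case we show that $C$ has a point over $k'=k(\mu_9)$. This is enough, because $k'/k$ is cyclic of degree 1 or 3.

Let $T$ generate $\ker\varphi_i$, and let $j\neq i$. We compute $\varphi_j(\delta T)$ for the Kummer map of $E$. The changes of Hesse coordinates are defined over $\Q(\zeta)$ and preserve $r_{ij}$ up to inversion. So for this computation we may take $i=\infty$ and $j=1$. The flexes $O=(1:-1:0)$ and $T'=(0:1:-1)$ lie on the side $x+y+z=0$, so their difference generates $\ker\varphi_j$. The quotient of their tangent lines,
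\[ f=\frac{-2mx+y+z}{x+y-2mz}, \]
has divisor $3(T')-3(O)$. Up to sign, $\varphi_j\circ\delta$ is given by evaluating $f$ on divisors of degree zero \cite[X.1.1]{Sil1}. Also $\pm T$ is the class of $(1:0:-\zeta)-(1:0:-1)$, and
\[ \frac{f(1:0:-\zeta)}{f(1:0:-1)}=\zeta\,\frac{1+2m\zeta^2}{1+2m\zeta}=\zeta\,r_{ij}^{-1}. \]
Since $\zeta$ is a cube in $k'$, the class $\delta T$ is a non-zero element of $A_i(k')$. By Proposition \ref{Dspecial}(a), the class $a$ becomes a multiple of $\delta T$ over $k'$. Hence $C(k')\neq\emptyset$.
\end{proof}

\begin{remark}
The independence hypothesis holds if each $1+2m\zeta^i$ has valuation 1 at some prime not dividing 3. An example is $k=\Q(\zeta)$ and $m=2$.
\end{remark}

\begin{remark}\label{overQ}
Two limitations remain over $\Q$. First, when $a\neq0$, the fibres used for Theorem \ref{generic} have 3-Selmer group of dimension 2, spanned by $a$ and $\delta P_t$. So the theorem of \cite{OAI}, which concerns Selmer corank at most 1, does not remove (F).

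Secondly, when $\zeta\notin k$, the surface $Y_C$ is the twist of $X_C$ by the involution $(t,p)\mapsto(-t,p+P_t)$ and the extension $k(\zeta)/k$. It still has a genus one pencil. However, the class of a fibre is now the sum of the class of the cubic $U-3t^2H=0$ and an element killed by 2, and a 3-descent says nothing about the latter. This is the obstacle for the diagonal cubics over $\Q$ considered in \cite{Nav}.
\end{remark}

\end{document}
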